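\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IZ}{I_{\mathbb Z}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bc}{\mathbf c}
\newcommand{\EKOR}{\mathrm{EKOR}}
\newcommand{\Adm}{\mathrm{Adm}(\{\mu'\})}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Iw}{\breve{\mathcal I}}
\newcommand{\dleq}{\mathrel{\dot{\leq}}}

\title[EKOR strata and complete lattice chains]{EKOR strata of basic unramified $\mathrm{GU}(1,n-1)$ Rapoport-Zink spaces via complete lattice chains}
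\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Muller's theorem comparing the Ekedahl-Kottwitz-Oort-Rapoport and the fine Bruhat-Tits stratifications of a basic unramified $\mathrm{GU}(1,n-1)$ Rapoport-Zink space, at any parahoric level. Both are described by one invariant of a complete lattice chain, namely the set of positions where it differs from its dual. The same invariant yields a formula for the EKOR stratum of a point, and short proofs of the non-emptiness criterion and of the closure relations. As an application, we exhibit an EKOR stratum whose closure has singular irreducible components.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The special fiber of a Shimura variety carries the Ekedahl-Oort stratification at hyperspecial level \cite{Oort} and the Kottwitz-Rapoport (KR) stratification at Iwahori level \cite{KR}. He and Rapoport \cite{HR} found a common generalization to all parahoric levels, the Ekedahl-Kottwitz-Oort-Rapoport (EKOR) stratification, and Shen, Yu and Zhang \cite{SYZ} realized it by means of $G$-zips. The strata lying in the basic locus are related to Deligne-Lusztig varieties. For the Siegel case we refer to G\"ortz and Yu \cite{GY} and to G\"ortz and Hoeve \cite{GHo}. For fully Hodge-Newton decomposable data, G\"ortz, He and Nie \cite{GH,GHN19,GHN24} showed that each EKOR stratum of the basic affine Deligne-Lusztig variety is, up to perfection, a disjoint union of fine Deligne-Lusztig varieties; see also \cite{Wang}.

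For the basic unramified $\mathrm{GU}(1,n-1)$ Rapoport-Zink space, Deligne-Lusztig varieties also arise from the Bruhat-Tits (BT) stratification. It is due to Vollaard and Wedhorn \cite{Vol,VW} at hyperspecial level, to Cho \cite{Cho} at maximal parahoric level, and to Muller \cite{Mul25} in general. In \cite{Mul26}, Muller proved that the fine Deligne-Lusztig varieties of \cite{Mul25} make up the EKOR strata, and deduced the closure relations. Our purpose is to give simpler proofs of these two theorems in the same generality.

\subsection*{The Rapoport-Zink space and its EKOR strata}

Let $\cN$ be the reduced special fiber of the Rapoport-Zink space over $k=\overline{\mathbb F}_q$. A $p$-adic group $J(F)$ of unitary similitudes acts on it, and $\cN$ is covered by the translates of the height zero locus $\cN_0$. The level is encoded by an $n$-periodic set $\IZ\subseteq\ZZ$, which is stable under a reflection $r\mapsto r^*$. A point of $\cN_0$ is a periodic chain of lattices $z=(Z_r)_{r\in\IZ}$ such that $\pi Z_{r^*}^{\vee}\subseteq Z_r$. The duality is semilinear: one has $Z^{\vee\vee}=\tau Z$ for a Frobenius operator $\tau$.

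Write $r+\ell_r$ for the successor of $r$ in $\IZ$, and put $\theta(r)=(r+\ell_r)^*$. The strata $\EKOR_{v_\bc}$ are indexed by the $n$-periodic tuples $\bc=(c_r)_{r\in\IZ}$ with $0\leq c_r\leq\ell_r$, other than $(\ell_r)_r$ itself. We set
\begin{equation*}
\cT_\bc=\{r\in\IZ\mid c_r+c_{\theta(r)}<\ell_r\}.
\end{equation*}

\subsection*{Comparison with the BT stratification}

A tuple $\bc$ with $\cT_\bc\neq\emptyset$ amounts to a triple $(\cT,\mathbf m,\mathbf b)$ in the sense of \cite{Mul26}. Here $\cT$ is the image of $\cT_\bc$ modulo $n$, and $\mathbf m$, $\mathbf b$ are the restrictions of $\bc$ to $\cT$ and to its complement. The triple determines a parahoric subgroup $P_\bc\subseteq J(F)$ and a fine Deligne-Lusztig variety $X_\bc\subseteq\cN_0$, see Section \ref{Sec:DL}. The union of the translates of $X_\bc$ is denoted $X_{\cT,\mathbf m,\mathbf b}$. The main theorem of \cite{Mul26}, Theorem D there, is the following.

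\begin{introtheorem}[Theorem \ref{Theo:Main}]\label{IntroA}
If $\cT_\bc\neq\emptyset$, then
\begin{equation*}
\EKOR_{v_\bc}=X_{\cT,\mathbf m,\mathbf b}=\bigsqcup_{g\in J(F)/P_\bc}g\cdot X_\bc.
\end{equation*}
\end{introtheorem}

In \cite{Mul26}, one inclusion is proved by lifting a point to Iwahori level and finding its KR stratum through a case by case study of flags. The other inclusion comes from the fact that the fine BT strata cover $\cN$. This rests on the ``crucial Lemma'' and on the decomposition of the BT strata in \cite{Mul25}.

We keep the idea of passing through Iwahori level, which also underlies \cite{GHo,GH,GHN19}. To a complete chain $Z=(Z_x)_{x\in\ZZ}$ we attach the set $S(Z)$ of positions where it differs from its dual chain. This set is the support of the Deligne-Lusztig parameter of $Z$, and its reflection is the support of the KR index of $Z$. Both elements are determined by their supports. This gives the two inclusions at once, with no case distinction and no covering statement. Disjointness follows from a one-line formula for the vertex lattices, which takes the place of the analysis of stabilizers in \cite{GH,GHN19}.

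The strata with $\cT_\bc=\emptyset$ are empty, so that Theorem \ref{IntroA} describes all of $\cN$. This was known from \cite{GHN19} Proposition 5.6, or from the crucial Lemma of \cite{Vol,Cho,Mul25}. We prove it in a few lines in Lemma \ref{Lem:Crucial}.

Besides standard facts on hermitian forms and Deligne-Lusztig varieties, we quote the Dieudonn\'e description of the points of $\cN$, the general formalism of KR and EKOR strata, and the embedding of \cite{Mul25} through which $X_\bc$ is regarded as a subscheme of $\cN$. The last one is needed to state Theorem \ref{IntroA}. No result of \cite{Mul26} is used.

\subsection*{Closure relations and applications}

For $z\in\cN_0(k)$ and $r\in\IZ$, define
\begin{equation*}
\alpha_r(z)=\inf\{t\geq0\mid\tau^{t+1}Z_{r+\ell_r}\not\subseteq\pi Z_{r^*}^{\vee}\},\qquad
\beta_r(z)=\Big[\sum_{t\geq0}\tau^tZ_{r^*}:Z_{r^*}\Big].
\end{equation*}

\begin{introtheorem}[Corollary \ref{Corol:Formula}]\label{IntroB}
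The point $z$ lies in $\EKOR_{v_\bc}$, where $c_r=\ell_r-\alpha_r(z)$ if $\alpha_r(z)$ is finite, and $c_r=\beta_r(z)$ otherwise.
\end{introtheorem}

We have not seen this formula elsewhere. Lattice descriptions of the strata are given in \cite{VW} at hyperspecial level and in \cite{GHR} for $n=3$. Following \cite{Mul26}, we write $\bc'\dleq\bc$ if, for every $r\in\IZ$,
\begin{equation*}
(c'_r\leq c_r\text{ and }c'_{\theta(r)}\leq c_{\theta(r)})\quad\text{or}\quad r\in\cT_{\bc'}\setminus\cT_\bc.
\end{equation*}

\begin{introtheorem}[Theorem \ref{Theo:Closure}]\label{IntroC}
If $\cT_\bc\neq\emptyset$, the closure of $\EKOR_{v_\bc}$ is the union of the strata $\EKOR_{v_{\bc'}}$ with $\bc'\dleq\bc$.
\end{introtheorem}

This is Theorem E of \cite{Mul26}, where it is obtained by computing the twisted Bruhat order of He \cite{He}. Here one inclusion is read off from $\alpha_r$ and $\beta_r$, and the other comes from an explicit change of lattice chain. Finally, it is suggested in \cite{Mul26} that the irreducible components of all these closures might be smooth. Example \ref{Ex:Singular} shows that this fails for $n=5$.

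\section*{Notations}

Let $n\geq2$ and $p>2$. Let $F$ be a $p$-adic field with uniformizer $\pi$ and residue field $\mathbb F_q$, and let $k=\overline{\mathbb F}_q$. We write $\breve F$ for the completed maximal unramified extension of $F$, $\sigma$ for its Frobenius, and $E\subseteq\breve F$ for the quadratic extension of $F$. We fix $\varepsilon\in\{\pm1\}$ and put $\underline\varepsilon=(1-\varepsilon)/2$.

Intervals are intervals of integers, and \emph{periodic} means invariant under translation by $n$. We use two reflections of $\ZZ$,
\begin{equation*}
x^*=-x-\underline\varepsilon,\qquad x^\dagger=x^*+1.
\end{equation*}
We fix a non-empty set $I\subseteq[0,\lfloor(n-\underline\varepsilon)/2\rfloor]$ and put $\IZ=(I\cup I^*)+n\ZZ$. For $r\in\IZ$, let $r+\ell_r$ be the next element of $\IZ$, and let $\theta(r)=(r+\ell_r)^*$. Then $\theta$ is an involution of $\IZ$ and $\ell_{\theta(r)}=\ell_r$. We call $(r,r+\ell_r]$ the \emph{gap} of $r$. The gaps partition $\ZZ$, and $\dagger$ maps the gap of $r$ onto the gap $(\theta(r),r^*]$ of $\theta(r)$, reversing the order.

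\section{The Rapoport-Zink space}

\subsection{Points as lattice chains}

We follow the conventions of \cite{Mul26}. Let $(\mathbb V,H)$ be an $E/F$-hermitian space of dimension $n$ and discriminant $\varepsilon$, and let $G=\mathrm{GU}(\mathbb V)$. Let $(L_x)_{x\in\ZZ}$ be a complete decreasing lattice chain in $\mathbb V$ such that the dual of $L_x$ is $L_{x^*}$. We denote by $\cN$ the reduced special fiber of the basic Rapoport-Zink space of signature $(1,n-1)$ attached to $(L_r)_{r\in\IZ}$. It is locally of finite type over $k$, so its reduced locally closed subschemes are determined by their $k$-points.

The isocrystal of the framing object is $\mathbb V\otimes_F\breve F=\mathbb V_0\oplus\mathbb V_1$, graded by the action of $E$. Let $\mathcal F$ and $\mathcal V$ be its Frobenius and Verschiebung, and let $\tau=\mathcal F\mathcal V^{-1}$. We have $\mathbb V_0=C\otimes_E\breve F$, where $C$ is the space of $\tau$-fixed vectors. The pairing $(v,w)=H(v,\mathcal Fw)$ on $\mathbb V_0$ is linear in $v$ and $\sigma$-linear in $w$. It makes $C$ a hermitian space, and $J=\mathrm{GU}(C)$.

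By a lattice we mean an $\mathcal O_{\breve F}$-lattice in $\mathbb V_0$. For a lattice $Z$ we put
\begin{equation*}
DZ=\pi Z^\vee=\{v\in\mathbb V_0\mid(v,Z)\subseteq\pi\mathcal O_{\breve F}\}.
\end{equation*}
The operator $D$ reverses inclusions, preserves their indices, and satisfies $D^2=\tau$. It commutes with the elements of $J(F)$ whose multiplier is a unit.

Let $\breve L_x=L_x\otimes_{\mathcal O_F}\mathcal O_{\breve F}$ and $\Lambda_x=\breve L_x\cap\mathbb V_0$. The framing is chosen so that $D\Lambda_x=\Lambda_{x^\dagger}$. We fix vectors $e_y\in C$, with $e_{y+n}=\pi e_y$, such that $\Lambda_x$ is spanned by the $e_y$ with $y>x$. The \emph{degree} of a lattice $Z$ is the generalized index $\deg Z=[\Lambda_0:Z]$. Thus $\deg\tau Z=\deg Z$ and $\deg DZ=(\deg Z)^\dagger$.

\begin{defi}
A \emph{chain} indexed by a periodic set $A\subseteq\ZZ$ is a decreasing family of lattices $(Z_x)_{x\in A}$ with $\deg Z_x=x$ and $Z_{x+n}=\pi Z_x$. It is \emph{complete} if $A=\ZZ$. It is \emph{admissible} if $A^*=A$ and $DZ_{x^*}\subseteq Z_x$ for all $x\in A$. A \emph{refinement} of a chain is a complete chain extending it.
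\end{defi}

Let $\cN_j\subseteq\cN$ be the open and closed locus where the framing scales the polarization by an element of valuation $j$. Covariant Dieudonn\'e theory attaches to $z\in\cN_0(k)$ a self-dual chain of modules $M_r=M_{r,0}\oplus M_{r,1}$. Put $Z_r=M_{r,0}$. Self-duality amounts to
\begin{equation}\label{Eq:Dieudonne}
\mathcal FM_{r,1}=DZ_{r^*},\qquad\text{equivalently}\qquad\mathcal VM_{r,1}=\tau^{-1}DZ_{r^*}.
\end{equation}
The signature condition says that these lattices have index one in $Z_r$, which also forces $\deg Z_r=r$. In this way, \emph{$\cN_0(k)$ is the set of admissible chains indexed by $\IZ$}. See \cite{Cho} Propositions 2.2 and 2.4, and \cite{Mul25} Section 2.3.

On $\cN_j$ one replaces $D$ with $\pi^jD$, and the degree of $Z_r$ becomes $r+nj/2$. So if $\cN_j\neq\emptyset$, then $nj$ is even. In that case $\pi^j(\cdot,\cdot)$ and $(\cdot,\cdot)$ have the same discriminant, and some $g\in J(F)$ has multiplier $\pi^j$. Since $g\cN_0=\cN_j$, we get $\cN=J(F)\cdot\cN_0$.

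\subsection{Complete chains}

The \emph{dual} of a complete chain $Z$ is the complete chain $Z'$ given by $Z'_x=DZ_{x^\dagger}$. Our basic invariant is the periodic set
\begin{equation*}
S(Z)=\{x\in\ZZ\mid Z'_x\neq Z_x\}.
\end{equation*}
Since $D$ takes $Z_{x^\dagger}$ to $Z'_x$ and $Z'_{x^\dagger}$ to $\tau Z_x$, we have
\begin{equation}\label{Eq:Sdagger}
S(Z)^\dagger=\{x\in\ZZ\mid Z'_x\neq\tau Z_x\}.
\end{equation}
The admissibility condition at $x$ reads $Z'_{x+1}\subseteq Z_x$. After applying $D$, the condition at $x^*$ reads $Z'_{x+1}\subseteq\tau Z_x$. Thus an admissible complete chain satisfies
\begin{equation}\label{Eq:Adm}
Z'_{x+1}\subseteq Z_x\cap\tau Z_x\qquad\text{for all }x.
\end{equation}
Comparing degrees, we obtain for such a chain
\begin{equation}\label{Eq:Rules}
\begin{aligned}
x\in S(Z)&\implies Z_x\cap Z'_x=Z'_{x+1}\ \text{ and }\ Z_x+Z'_x=Z_{x-1},\\
x\in S(Z)^\dagger&\implies\tau Z_x\cap Z'_x=Z'_{x+1}.
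\end{aligned}
\end{equation}
The next statement is our form of the crucial Lemma. It is not needed for Theorem \ref{IntroA}.

\begin{lem}\label{Lem:Crucial}
If $Z$ is an admissible complete chain, then $S(Z)\cup S(Z)^\dagger\neq\ZZ$.
\end{lem}

\begin{proof}
The lattices $\Lambda_0\cap Z_x$ and $\Lambda_0\cap\tau Z_x=\tau(\Lambda_0\cap Z_x)$ have the same degree, and both contain $\Lambda_0\cap Z'_{x+1}$. So either both are contained in $Z'_{x+1}$, or neither is. The first alternative holds for $x\ll0$, when $\Lambda_0\subseteq Z'_{x+1}$. The second holds for $x\gg0$, when $Z_x\subseteq\Lambda_0$. Let $x$ be the least integer for which the second holds. By minimality, both lattices are contained in $Z'_x$. Hence neither $Z_x\cap Z'_x$ nor $\tau Z_x\cap Z'_x$ equals $Z'_{x+1}$, and \eqref{Eq:Rules} gives $x\notin S(Z)\cup S(Z)^\dagger$.
\end{proof}

\section{The Ekedahl-Kottwitz-Oort-Rapoport stratification}

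\subsection{The admissible set}

We identify $G_{\breve F}$ with $\mathrm{GL}(\mathbb V_0)\times\mathbb G_m$, the second factor being the multiplier. Let $\breve K$ and $\Iw$ be the stabilizers in $G(\breve F)$ of $(\breve L_r)_{r\in\IZ}$ and of $(\breve L_x)_{x\in\ZZ}$. The simple affine reflection $s_x=s_{x+n}$ exchanges $e_x$ and $e_{x+1}$. An element $w$ of the affine Weyl group moves $\Lambda_x$ exactly when $s_x$ occurs in a reduced expression of $w$. We call the periodic set of such $x$ the \emph{support} of $w$.

Let $\tau_0$ be the length zero element with multiplier $\pi$ such that $\tau_0e_x=\pi e_{x-1}$. The translations by the conjugates of $\mu'=(1^{n-1},0;1)$ are the $n$ elements $s_{j+1}s_{j+2}\cdots s_{j+n-1}\tau_0$. The set $\Adm$ consists of the elements $w\tau_0$ obtained from these by deleting reflections. Such a $w$ is determined by its support, which can be any proper periodic subset of $\ZZ$. Namely, $w$ is the product of the commuting elements $s_as_{a+1}\cdots s_b$, where $[a,b]$ runs over the maximal intervals of the support modulo $n$.

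The subset ${}^I\Adm$ consists of the admissible elements having no left descent $s_x$ with $x\notin\IZ$. This means that each maximal interval of the support starts in $\IZ$. So the elements of ${}^I\Adm$ are the $v_\bc=w\tau_0$ where $w$ has support
\begin{equation*}
\bigcup_{r\in\IZ}[r,r+c_r),
\end{equation*}
for a periodic tuple $\bc\neq(\ell_r)_r$ with $0\leq c_r\leq\ell_r$. To such a tuple we attach
\begin{equation}\label{Eq:Sc}
S_\bc=\bigcup_{r\in\IZ}(r^*-c_r,r^*],\qquad\text{so that}\qquad S_\bc^\dagger=\bigcup_{r\in\IZ}(r,r+c_r].
\end{equation}
The following picture will be used throughout. \emph{In the gap of $r$, the set $S_\bc^\dagger$ takes the first $c_r$ places and the set $S_\bc$ takes the last $c_{\theta(r)}$ places.} Some place is left free exactly when $c_r+c_{\theta(r)}<\ell_r$, that is when $r\in\cT_\bc$.

\subsection{The EKOR strata}

Let $z\in\cN(k)$. A \emph{trivialization} of $z$ is an element $g\in G(\breve F)$ such that $M_r=g\breve L_r$ for all $r\in\IZ$. It defines $\gamma\in G(\breve F)$ by $g^{-1}\mathcal Fg=\sigma\circ\gamma$, and changing $g$ amounts to $\sigma$-conjugating $\gamma$ by $\breve K$. Writing $\sigma$ on the left gives the indexing of \cite{Mul26}, where the Hodge filtration is $\pi\gamma^{-1}\breve L_r/\pi\breve L_r$.

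\begin{defi}[\cite{HR} Section 6]
For $v\in{}^I\Adm$, the stratum $\EKOR_v$ is the reduced locally closed subscheme of $\cN$ whose $k$-points are those admitting a trivialization with $\gamma\in\Iw v\Iw$.
\end{defi}

These strata are $J(F)$-stable and partition $\cN$.

\begin{rk}
In \cite{Mul26} the strata are introduced as the fibers of the zip maps of \cite{SYZ}. These are the same subschemes. Indeed, the zip of $z$ records $\gamma$ up to $\sigma$-conjugation by $\breve K$ and up to multiplication on both sides by the pro-unipotent radical $\breve K_1$, see \cite{SYZ} Sections 1 and 3. By \cite{HR} Theorem 6.1, we have $\breve K\cdot_\sigma(\breve K_1v\breve K_1)=\breve K\cdot_\sigma(\Iw v\Iw)$. This identity holds for any reductive group. It also enters the proof in \cite{Mul26}, through the change of parahoric.
\end{rk}

\begin{prop}\label{Prop:EKOR}
A point $z\in\cN_0(k)$ lies in $\EKOR_{v_\bc}$ if and only if it has an admissible refinement $Z$ with $S(Z)=S_\bc$.
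\end{prop}

\begin{proof}
A trivialization $g$ gives the refinement $Z_x=g\Lambda_x$, and every refinement arises in this way. Applying \eqref{Eq:Dieudonne} to the self-dual chain $(g\breve L_x)_{x\in\ZZ}$, we find $\tau^{-1}Z'_{x+1}=g\pi\gamma^{-1}\Lambda_x$. Let $v=w\tau_0$ be such that $\gamma\in\Iw v\Iw$. Then a linear automorphism of $\mathbb V_0$ carries
\begin{equation*}
(Z_x,\ \tau^{-1}Z'_{x+1})_{x\in\ZZ}\qquad\text{to}\qquad(\Lambda_x,\ \pi v^{-1}\Lambda_x)_{x\in\ZZ}.
\end{equation*}
Hence $Z$ is admissible if and only if $\pi v^{-1}\Lambda_x$ is contained in $\Lambda_x$, with index one, for all $x$. This is the lattice characterization of the condition $v\in\Adm$, see \cite{KR}.

Moreover, $\pi v^{-1}\Lambda_x=\pi\tau_0^{-1}w^{-1}\Lambda_x$ equals $\Lambda_{x+1}$ if and only if $w$ fixes $\Lambda_x$. By \eqref{Eq:Sdagger}, the support of $w$ is therefore $\{x\mid x+1\in S(Z)^\dagger\}$. An admissible element is determined by its support, so \eqref{Eq:Sc} shows that $v=v_\bc$ if and only if $Z$ is admissible and $S(Z)=S_\bc$.
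\end{proof}

\begin{corol}\label{Corol:Empty}
If $\cT_\bc=\emptyset$, then $\EKOR_{v_\bc}=\emptyset$.
\end{corol}

\begin{proof}
In this case $S_\bc\cup S_\bc^\dagger=\ZZ$. Apply Lemma \ref{Lem:Crucial} and the equality $\cN=J(F)\cdot\cN_0$.
\end{proof}

\section{The Bruhat-Tits stratification}

\subsection{The fine Deligne-Lusztig varieties}\label{Sec:DL}

Fix $\bc$ with $\cT_\bc\neq\emptyset$, and let $(\cT,\mathbf m,\mathbf b)$ be the corresponding triple. We recall the definitions of \cite{Mul26} Section 5 in terms of chains. Put
\begin{equation*}
R_\bc=\{r+c_r+1,\ r^*-c_r\mid r\in\cT_\bc\}.
\end{equation*}
This set consists of the first and last free places of those gaps which have one. It is periodic, stable under $\dagger$, and disjoint from $S_\bc$. The chain $(\Lambda_x)_{x\in R_\bc}$ is the self-dual chain generated by the vertex lattices $\mathbf\Lambda(\mathbf m)$ of \cite{Mul26}. Let $P_\bc\subseteq J(F)$ be the parahoric subgroup fixing each of these lattices.

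The reductive quotient of $P_\bc$ acts on the successive quotients of this chain. Its flag variety is therefore the variety $\Fl_\bc$ of complete chains $Z$ such that $Z_x=\Lambda_x$ for $x\in R_\bc$. The Frobenius of $\Fl_\bc$ takes orthogonal complements, so it is the map $Z\mapsto Z'$.

Fix $x_0\in R_\bc$. The Weyl group is the group of permutations of $(x_0,x_0+n]$ generated by the $s_x=(x\ \,x+1)$ with $x\in(x_0,x_0+n)\setminus R_\bc$. In \cite{Mul26} Section 5.2, our $s_x$ has the label $x-1$. The Deligne-Lusztig variety $X(w)\subseteq\Fl_\bc$ consists of the $Z$ such that the pair of flags $(Z,Z')$ is conjugate to $(\Lambda,w\Lambda)$.

For a periodic set $S$ disjoint from $R_\bc$, let $w_S$ be the product of the $s_x$ with $x\in S\cap(x_0,x_0+n)$, in increasing order of $x$. The element $w_\bc$ of \cite{Mul26} is the increasing product of the blocks $s_{r^*-c_r+1}\cdots s_{r^*}$. In other words, $w_\bc=w_{S_\bc}$.

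Let $\Fl_\bc^I$ be the partial flag variety obtained from $\Fl_\bc$ by keeping only the lattices indexed by $\IZ\cup R_\bc$. The \emph{fine Deligne-Lusztig variety} $X_\bc$ is the image of $X(w_\bc^{-1})$ in $\Fl_\bc^I$. It is written $X_{\mathcal K_{\cT,\mathbf m}}\{w_\bc^{-1}\}$ in \cite{Mul26}.

It remains to recall how $X_\bc$ sits in $\cN$. The conditions $Z_{r^*}\subseteq\Lambda_{r^*-c_r}$ for $r\in\cT_\bc$ define a reduced closed subscheme $\cN_\bc\subseteq\cN_0$, the closed BT stratum. By \cite{Mul25} Theorem 3.36, it is identified with a closed subvariety of $\Fl_\bc^I$, a point being sent to the chain obtained by adjoining $(\Lambda_x)_{x\in R_\bc}$. Through this identification, $X_\bc$ is the reduced locally closed subscheme of $\cN_0$ with
\begin{equation}\label{Eq:Xc}
X_\bc(k)=\{(Z_r)_{r\in\IZ}\mid Z\in X(w_\bc^{-1})(k)\}.
\end{equation}
The proof of Theorem \ref{Theo:Main} uses only this definition, and not the description of the image of $\cN_\bc$ given in \cite{Mul25}.

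\subsection{Comparison of the fine BT and the EKOR stratifications}

The first Lemma is a variant of the description of the Coxeter variety of $\mathrm{GL}_n$ in \cite{DL} Section 2.2.

\begin{lem}\label{Lem:DL}
Let $S$ be a periodic set disjoint from $R_\bc$. Then $X(w_S^{-1})(k)$ is the set of admissible $Z\in\Fl_\bc(k)$ with $S(Z)=S$.
\end{lem}

\begin{proof}
Let $Z\in X(w)(k)$. Then $S(Z)=\{x\mid w\Lambda_x\neq\Lambda_x\}$ is the support of $w$. The chain $Z$ is admissible if and only if $w\Lambda_{x+1}\subseteq\Lambda_x$ for all $x$, that is $w(y)\geq y-1$ for all $y$. Follow a cycle of such a permutation from its largest element $b$. At each step it must either go down by one or return to $b$. So it has the form $b\mapsto b-1\mapsto\cdots\mapsto a\mapsto b$, which is $s_{b-1}\cdots s_a$. Hence the permutations with $w(y)\geq y-1$ for all $y$ are exactly the decreasing products of distinct simple reflections. The one with support $S$ is $w_S^{-1}$.
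\end{proof}

The second Lemma is the standard fact that self-dual chains of a given type are conjugate. We include its proof.

\begin{lem}\label{Lem:Witt}
If $Z$ is a complete chain with $S(Z)\cap R_\bc=\emptyset$, then $Z\in g\Fl_\bc(k)$ for some isometry $g\in J(F)$.
\end{lem}

\begin{proof}
For $x\in R_\bc$ we have $DZ_x=Z_{x^\dagger}$, hence $\tau Z_x=Z_x$. So we may regard these $Z_x$ as $\mathcal O_E$-lattices in $C$. By duality and periodicity, it suffices to arrange $Z_x=g\Lambda_x$ for those $x\in R_\bc$ with $0\leq x^\dagger-x\leq n$. Let $y$ be the least of them. Then $\pi Z_y^\vee\subseteq Z_y\subseteq Z_y^\vee$. By \cite{Jac}, $Z_y$ has an orthogonal basis with $y^\dagger-y$ vectors of norm $1$ and the others of norm $\pi$. The same is true of $\Lambda_y$, so we may assume $Z_y=\Lambda_y$. For the remaining $x$, the spaces $DZ_x/D\Lambda_y$ form a flag of totally isotropic subspaces of the finite hermitian space $\Lambda_y/D\Lambda_y$. By Witt's theorem, this flag is the image of $(D\Lambda_x/D\Lambda_y)_x$ under an isometry. That isometry lifts to $\Lambda_y$ by Hensel's lemma.
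\end{proof}

\begin{theo}\label{Theo:Main}
If $\cT_\bc\neq\emptyset$, then
\begin{equation*}
\EKOR_{v_\bc}=X_{\cT,\mathbf m,\mathbf b}=\bigsqcup_{g\in J(F)/P_\bc}g\cdot X_\bc.
\end{equation*}
\end{theo}

\begin{proof}
All these subschemes are reduced, so we compare $k$-points. By Proposition \ref{Prop:EKOR}, the points of $\EKOR_{v_\bc}\cap\cN_0$ are the restrictions to $\IZ$ of the admissible complete chains $Z$ with $S(Z)=S_\bc$. By Lemmas \ref{Lem:Witt} and \ref{Lem:DL}, these chains are exactly the translates of the points of $X(w_\bc^{-1})$ by isometries of $C$. Since $\cN=J(F)\cdot\cN_0$, we get $\EKOR_{v_\bc}=J(F)\cdot X_\bc$ from \eqref{Eq:Xc}.

The group $P_\bc$ preserves $X_\bc$. It remains to see that if $z$ and $gz$ both lie in $X_\bc$, then $g\in P_\bc$. Let $Z\in X(w_\bc^{-1})(k)$ refine $z$, and let $r\in\cT_\bc$. Every $x\in(r^*-c_r,r^*]$ lies in $S_\bc\setminus S_\bc^\dagger$, so $Z_{x-1}=Z_x+\tau Z_x$ by \eqref{Eq:Sdagger} and \eqref{Eq:Rules}. Therefore
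\begin{equation}\label{Eq:Hull}
\Lambda_{r^*-c_r}=Z_{r^*-c_r}=Z_{r^*}+\tau Z_{r^*}+\cdots+\tau^{c_r}Z_{r^*}.
\end{equation}
The same formula holds for $gz$, so $g$ fixes $\Lambda_{r^*-c_r}$. Its multiplier is then a unit, and it also fixes $D\Lambda_{r^*-c_r}=\Lambda_{r+c_r+1}$. Thus $g\in P_\bc$.
\end{proof}

Together with Corollary \ref{Corol:Empty}, this shows that $\EKOR_{v_\bc}\neq\emptyset$ if and only if $\cT_\bc\neq\emptyset$.

\begin{rk}\label{Rk:LocallyFinite}
The closed subschemes $g\cN_\bc$, for $g\in J(F)/P_\bc$, form a locally finite family. Indeed, over a quasi-compact open subset $U\subseteq\cN$, each $Z_r$ stays between two fixed lattices. If $U$ meets $g\cN_\bc$, then each $g\Lambda_x$ with $x\in R_\bc$ is bounded in the same way, which leaves finitely many possibilities for a $\tau$-stable lattice. Moreover, \eqref{Eq:Hull} shows that $\EKOR_{v_\bc}\cap g\cN_\bc=gX_\bc$. Hence each $gX_\bc$ is open and closed in $\EKOR_{v_\bc}$, and the union in Theorem \ref{Theo:Main} is a disjoint union of schemes.
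\end{rk}

\section{Closure relations}

\subsection{Two numerical invariants}

For a lattice $Z$, let $T(Z)=\sum_{t\geq0}\tau^tZ$. It is a $\tau$-stable lattice by \cite{RZ} Proposition 2.17. For $z\in\cN_0(k)$ and $r\in\IZ$, recall that
\begin{equation*}
\alpha_r(z)=\inf\{t\geq0\mid\tau^{t+1}Z_{r+\ell_r}\not\subseteq DZ_{r^*}\},\qquad\beta_r(z)=[T(Z_{r^*}):Z_{r^*}],
\end{equation*}
where $\inf\emptyset=\infty$.

\begin{prop}\label{Prop:Invariants}
Let $Z$ be an admissible refinement of $z$ with $S(Z)\subseteq S_\bc$.
\begin{enumerate}
\item If $r\in\cT_\bc$, then $\alpha_r(z)=\infty$ and $\beta_r(z)\leq c_r$.
\item If $r\notin\cT_\bc$, then $\alpha_r(z)\geq\ell_r-c_r$.
\end{enumerate}
If $S(Z)=S_\bc$, both inequalities are equalities.
\end{prop}

\begin{proof}
Put $s=r+\ell_r$ and $T_t=Z_s+\cdots+\tau^tZ_s$. Then $\alpha_r(z)$ is the least $t$ with $\tau T_t\not\subseteq Z'_{r+1}$. No $x\in(r+c_r,s]$ lies in $S(Z)^\dagger$, so for these $x$ we have
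\begin{equation*}
\tau Z_x=Z'_x\subseteq Z_{x-1}\cap Z'_{r+1}.
\end{equation*}
By induction $T_t\subseteq Z_{s-t}$ for $t\leq\ell_r-c_r$, and therefore $\alpha_r(z)\geq\ell_r-c_r$. If $S(Z)=S_\bc$, the same induction together with \eqref{Eq:Rules} gives
\begin{equation}\label{Eq:Tt}
T_t=Z_{s-t}\qquad\text{for }t\leq\min(\ell_r-c_r,\ c_{\theta(r)}).
\end{equation}

Let $r\in\cT_\bc$. Then $y=s-c_{\theta(r)}$ is a free place of the gap of $r$, so $Z_y=Z'_y=\tau Z_y$. Hence $T(Z_s)\subseteq Z_y\subseteq Z'_{r+1}$, and $\alpha_r(z)=\infty$. As $s=\theta(r)^*$, we also get $\beta_{\theta(r)}(z)\leq c_{\theta(r)}$. If $S(Z)=S_\bc$, this is an equality by \eqref{Eq:Tt}. Since $\cT_\bc$ is $\theta$-stable, this settles (1).

Finally, let $r\notin\cT_\bc$ and $S(Z)=S_\bc$. We claim that $\tau Z_x\cap Z'_{r+1}=Z'_{x+1}$ for $x\in[r,r+c_r]$. For $x=r$ this follows from \eqref{Eq:Adm}. For $x>r$, induction and \eqref{Eq:Rules} give
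\begin{equation*}
\tau Z_x\cap Z'_{r+1}=\tau Z_x\cap(\tau Z_{x-1}\cap Z'_{r+1})=\tau Z_x\cap Z'_x=Z'_{x+1}.
\end{equation*}
In particular $\tau Z_{r+c_r}\not\subseteq Z'_{r+1}$. By \eqref{Eq:Tt} we have $Z_{r+c_r}=T_{\ell_r-c_r}$, so $\alpha_r(z)=\ell_r-c_r$.
\end{proof}

Combining this with Proposition \ref{Prop:EKOR}, we obtain Theorem \ref{IntroB}.

\begin{corol}\label{Corol:Formula}
Let $z\in\cN_0(k)$ lie in $\EKOR_{v_\bc}$. Then $\cT_\bc=\{r\mid\alpha_r(z)=\infty\}$. We have $c_r=\beta_r(z)$ for $r\in\cT_\bc$, and $c_r=\ell_r-\alpha_r(z)$ for $r\notin\cT_\bc$.
\end{corol}

\begin{rk}
The condition $\alpha_r(z)=\infty$ is equivalent to $T(Z_{r+\ell_r})\subseteq DT(Z_{r^*})$. So $\cT_\bc$ modulo $n$ is the Bruhat-Tits type of $z$ in the sense of \cite{Mul25,Mul26}. Corollary \ref{Corol:Empty} says that this type is never empty, which is the crucial Lemma of \cite{Mul25}.
\end{rk}

\subsection{Closure of EKOR strata}

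We fix $\bc$ with $\cT_\bc\neq\emptyset$.

\begin{lem}\label{Lem:Closure}
A point $z\in\cN_0(k)$ lies in the closure of $\EKOR_{v_\bc}$ if and only if it has an admissible refinement $Z$ with $S(Z)\subseteq S_\bc$.
\end{lem}

\begin{proof}
Closures of Deligne-Lusztig varieties in a full flag variety are given by the Bruhat order. So the closure of $X(w_\bc^{-1})$ is the union of the $X(w_S^{-1})$ with $S\subseteq S_\bc$. The projection $\Fl_\bc\to\Fl_\bc^I$ is proper. By Lemma \ref{Lem:DL}, $\overline{X_\bc}$ therefore consists of the points having an admissible refinement $Z\in\Fl_\bc(k)$ with $S(Z)\subseteq S_\bc$. By Theorem \ref{Theo:Main} and Remark \ref{Rk:LocallyFinite}, the closure of $\EKOR_{v_\bc}$ is $J(F)\cdot\overline{X_\bc}$. We conclude by Lemma \ref{Lem:Witt}.
\end{proof}

The change of chain in the next proof was suggested by the conjugating permutations of \cite{Mul26} Section 6.1.

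\begin{theo}\label{Theo:Closure}
We have
\begin{equation*}
\overline{\EKOR_{v_\bc}}=\bigsqcup_{\bc'\dleq\bc}\EKOR_{v_{\bc'}}.
\end{equation*}
\end{theo}

\begin{proof}
Both sides are $J(F)$-stable, so it suffices to consider a point $z\in\cN_0(k)$. Let $\EKOR_{v_{\bc'}}$ be the stratum containing it.

Suppose that $z$ lies in the closure. By Lemma \ref{Lem:Closure}, Proposition \ref{Prop:Invariants} applies to $\bc$, while Corollary \ref{Corol:Formula} applies to $\bc'$. If $r\in\cT_\bc$, then $\alpha_r(z)=\infty$, so $r\in\cT_{\bc'}$ and $c'_r=\beta_r(z)\leq c_r$. If $r\notin\cT_{\bc'}$, then $r\notin\cT_\bc$ and $c'_r=\ell_r-\alpha_r(z)\leq c_r$. Both $\cT_\bc$ and $\cT_{\bc'}$ are $\theta$-stable, hence $\bc'\dleq\bc$.

Conversely, suppose that $\bc'\dleq\bc$. Choose an admissible refinement $Z$ of $z$ with $S(Z)=S_{\bc'}$. We will modify it so that $S(Z)\subseteq S_\bc$, which suffices by Lemma \ref{Lem:Closure}. Admissibility and the inclusion $S(Z)\subseteq S_\bc$ only relate the lattices in the gap of $r$ to those in the gap of $\theta(r)$ and to those of $z$. So we may treat each such pair of gaps separately, modulo $n$.

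There is nothing to do if $c'_r\leq c_r$ and $c'_{\theta(r)}\leq c_{\theta(r)}$. Otherwise, after exchanging $r$ and $\theta(r)$ if necessary, we have
\begin{equation*}
c'_{\theta(r)}>c_{\theta(r)},\qquad c'_r+c'_{\theta(r)}<\ell_r\leq c_r+c_{\theta(r)}.
\end{equation*}
Then $c'_r<c_r$, so the two gaps are distinct modulo $n$. Put $s=r+\ell_r$, $x_1=s-c'_{\theta(r)}$ and $x_2=s-c_{\theta(r)}$, so that
\begin{equation*}
r+c'_r<x_1<x_2\leq r+c_r.
\end{equation*}
We have $Z'_x=Z_x$ for $x\in(r,x_1]$, and $Z'_x=\tau Z_x$ for $x\in[x_1,s]$. Define a periodic family $Y$ by changing $Z_x$ and $Z_{x^\dagger}$, for $x\in[x_1,x_2]$, in such a way that
\begin{equation*}
Y_x=Y'_x=\tau^{x-x_2}Z_x,\qquad\text{where }Y'_x=DY_{x^\dagger}.
\end{equation*}
The $\tau$-stable lattice $Z_{x_1}=Z'_{x_1}$ and the lattice $Z_{x_2}$ are unchanged. So the changes occur in $(x_1,x_2)$ and in $(x_1,x_2]^\dagger$ modulo $n$, and these sets do not meet $\IZ$.

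For $x\in[x_1,x_2)$, \eqref{Eq:Adm} gives $\tau Z_{x+1}\subseteq Z_x\cap\tau Z_x$. Applying $\tau^{x-x_2}$, we get
\begin{equation*}
Y_{x+1}=Y'_{x+1}\subseteq Y_x\cap\tau Y_x\subseteq Y'_x.
\end{equation*}
We also have $Y'_{x_2+1}=Z'_{x_2+1}\subseteq Z_{x_2}=Y'_{x_2}$. Up to duality and periodicity, these are all the required inclusions which involve a changed lattice. Thus $Y$ is an admissible refinement of $z$.

By construction, $Y'_x=Y_x$ for $x\in(r,x_2]$ and $Y'_x=\tau Y_x$ for $x\in(x_2,s]$. Therefore
\begin{equation*}
S(Y)\cap(r,s]\subseteq(x_2,s]\subseteq S_\bc,\qquad S(Y)^\dagger\cap(r,s]\subseteq(r,x_2]\subseteq S_\bc^\dagger.
\end{equation*}
This is the inclusion $S(Y)\subseteq S_\bc$ on both gaps.
\end{proof}

We end with a closure whose irreducible components are singular.

\begin{ex}\label{Ex:Singular}
Let $n=5$, $\varepsilon=1$ and $I=\{2\}$. Then $\ell_{-2}=4$, $\ell_2=1$, and $\theta$ is trivial modulo $5$. Take $c_{-2}=2$ and $c_2=0$, so that $R_\bc=-2+5\ZZ$. A point of $\Fl_\bc^I$ is a line $Z_2/\Lambda_3$ in the $5$-dimensional hermitian space $\Lambda_{-2}/\Lambda_3$. Every line gives an admissible chain, so $\cN_\bc\simeq\mathbb P^4$.

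Choose orthonormal coordinates $u_1,\ldots,u_5$ and put $f_t=\sum_iu_i^{q^{2t+1}+1}$. We have $(\tau^{t+1}u,u)=f_t(u)^q$, so $\alpha_{-2}$ is the least $t$ with $f_t\neq0$. By Corollary \ref{Corol:Formula} and Remark \ref{Rk:LocallyFinite}, $X_\bc$ is the non-empty open subset $f_2\neq0$ of the complete intersection
\begin{equation*}
\Sigma:\qquad\sum_{i=1}^5u_i^{q+1}=\sum_{i=1}^5u_i^{q^3+1}=0.
\end{equation*}
This surface is a known model of the Deligne-Lusztig surface of type ${}^2A_4$, see \cite{Rod}. The rows $(u_i^q)$ and $(u_i^{q^3})$ of its Jacobian matrix are proportional exactly at the $\mathbb F_{q^2}$-rational points. Such points exist on $\Sigma$, namely the rational isotropic lines. So $\Sigma$ has a finite non-empty singular locus. Being a complete intersection, it is connected, and it is normal by Serre's criterion. Hence it is integral, and $\overline{X_\bc}=\Sigma$. The irreducible components of $\overline{\EKOR_{v_\bc}}$ are the translates of $\Sigma$, and all of them are singular.
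\end{ex}

\end{document}
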